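# Fast collisions of particles in highly turbulent flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the rate of high-speed collisions between heavy particles in a three-dimensional white-noise model of the inertial range, for any ratio of their damping rates. We prove an asymptotic formula for the distribution of collision velocities, including its algebraic prefactor and absolute amplitude. The tail is a stretched exponential, even when the damping rates are very different.

PACS: 45.50.Tn, 47.27.-i, 47.57.E-

*Introduction.* Our subject is the speed at which heavy particles meet in a strongly turbulent gas. Dust grains around a young star stick in slow collisions and break in fast ones, so their growth depends on the fastest collisions as well as on the typical ones.

Suppose that the stopping time $1/\gamma$ of the particles lies in the inertial range. Following Völk *et al.* [1], Mehlig, Uski and Wilkinson [2] estimated the collision velocity. A dimensional argument gave them $\langle\Delta v^2\rangle\propto\mathcal E/\gamma$, where $\mathcal E$ is the dissipation rate per unit mass. They expected a Gaussian distribution for very different damping rates, and asked for a mechanistic calculation of the distribution when the rates are comparable. Closure models have since refined the variance [3,4].

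The closest earlier work is that of Gustavsson *et al.* [5]. They obtained a tail $\exp(-C|\Delta v|^{4/3})$ for identical particles from an optimisation argument. They supported it by a formal WKB solution of a one-dimensional model, whose amplitude was fitted to simulations. The same mechanism is expected to operate in higher dimensions [6]. Unequal particles have been treated analytically in a smooth one-dimensional flow [7], and by direct simulation, which shows fat tails [8]. For a review see [9].

Below we obtain the tail in three dimensions, for arbitrary damping rates and with no fitted amplitude. The leading action is the one found in [5]. What is new is the proof, the three-dimensional amplitude and the dependence on the damping ratio.

*Formulation of the problem.* Two particles obey $\dot{\mathbf v}_i=\gamma_i(\mathbf u_i-\mathbf v_i)$, where $\mathbf u_i$ is the gas velocity at particle $i$ and $\gamma_1\le\gamma_2$. Their separation $\mathbf R$ and relative velocity $\mathbf V=\dot{\mathbf R}$ satisfy
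$$\dot{\mathbf V}=\gamma_1(\Delta\mathbf u-\mathbf V)+\mathbf F,\qquad \mathbf F=(\gamma_2-\gamma_1)(\mathbf v_2-\mathbf u_2),\tag{1}$$
where $\Delta\mathbf u=\mathbf u_1-\mathbf u_2$. We model $\Delta\mathbf u$ and $\mathbf F$ as independent white noises. This is our only physical approximation to (1).

For $\Delta\mathbf u$ we use the rough incompressible Kraichnan flow [10], with longitudinal diffusivity $D_1|\mathbf R|^\alpha$. For $\mathbf F$ we use the description of slip in [2], which gives $\int\langle\mathbf F(t)\cdot\mathbf F(0)\rangle\,dt=(1-\gamma_1/\gamma_2)^2\mathcal I$ with $\mathcal I\propto\mathcal E$.

Put $\beta=2-\alpha$ and $\kappa=1+\alpha/2$. Measure time in units of $1/\gamma_1$ and velocity in units of $v_*=\gamma_1(D_1/\gamma_1)^{1/\beta}$. With $r=|\mathbf R|$ and $v=|\mathbf V|$, the model is
$$d\mathbf R=\mathbf V\,dt,\qquad d\mathbf V=-\mathbf V\,dt+\sqrt{2\mathsf D}\,d\mathbf W,\tag{2}$$
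$$\mathsf D=r^\alpha\big[\hat{\mathbf R}\hat{\mathbf R}+\kappa(\mathsf I-\hat{\mathbf R}\hat{\mathbf R})\big]+\sigma^2\mathsf I,\qquad \sigma^2=\frac{(1-\gamma_1/\gamma_2)^2\,\mathcal I}{6\gamma_1v_*^2}.\tag{3}$$

Two calibrations are in use. Richardson scaling gives $\alpha=4/3$ and $D_1\propto\mathcal E^{1/3}$. Matching the velocity variance at large separations, as in [5], gives $\alpha=2/3$ and $D_1\propto\mathcal E^{2/3}/\gamma_1$. Both yield $v_*^2\propto\mathcal E/\gamma_1$. If $\Delta\mathbf u$ is dropped and $\gamma_2\gg\gamma_1$, the model reproduces the Gaussian of variance $\mathcal I/2\gamma_1$ proposed in [2].

We feed the steady state from an outer scale $L$. Pairs are released with $\mathbf V=0$ and $\mathbf R$ uniform on the sphere $r=L$. They are removed when $\mathbf Y=\mathbf R+\mathbf V$ reaches $|\mathbf Y|=2L$. To prevent sticking at $\mathbf R=\mathbf V=0$, we add $1/L$ to $\sigma^2$. Let $\rho_L$ be the mean occupation measure of a rotation-invariant weak solution.

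We shall show that the normalised $\rho_L$ converge on $r>0$ along subsequences $L\to\infty$. Let $\rho$ be any limit, scaled to unit concentration at large $r$. It solves
$$(\mathcal G+3)\rho=0,\qquad \mathcal G=-\mathbf V\cdot\nabla_R+\mathbf V\cdot\nabla_V+\mathsf D:\nabla_V\nabla_V,\tag{4}$$
and is smooth for $r>0$ by Hörmander's theorem [11].

We shall prove that, for every $1/2<\alpha<2$ and $\sigma\ge0$,
$$\boxed{\ \rho=[A+o(1)]\,v^{-3\alpha/2}\exp\!\big(-a_0v^{2-\alpha}-a_1\sigma^2v^{2-2\alpha}-a_2\sigma^4v^{2-3\alpha}\big)\ }\tag{5}$$
as $v\to\infty$. The limit is uniform over approaching pairs ($\mathbf R\cdot\mathbf V\le0$) with $0<r\le1/v$. For $\alpha>1$ it is uniform over approaching pairs with $0<r\le a$, for any fixed $a$. The constants depend only on $\alpha$ and are given in (18).

Throughout, $c$, $C$, $\lesssim$ and $\asymp$ involve positive constants that do not depend on $L$ or on the point of phase space.

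*Relative velocities at large separations.* In the variables $(\mathbf Y,\mathbf V)$, the generator of (2) is
$$\mathcal L=-\mathbf V\cdot\nabla_V+\mathsf D:(\nabla_Y+\nabla_V)^2 .$$
By Itô's formula, $\int\mathcal L\phi\,d\rho_L$ is proportional to the mean of $\phi$ at removal minus its mean at release. In particular, it is non-negative if $\phi\ge0$ vanishes at $\mathbf V=0$. The choice $\phi=|\mathbf Y|^2$ shows that $\rho_L$ is finite.

Write $T=\operatorname{tr}\mathsf D$ and $Q(s)=\int_{|\mathbf Y|<s}T\,d\rho_L$. Taking $\phi=(s^2-|\mathbf Y|^2)_+$, smoothed by averaging over $s$, gives
$$\int\delta(|\mathbf Y|-s)\,\hat{\mathbf Y}\cdot\mathsf D\hat{\mathbf Y}\,d\rho_L\le Q(s)/s,\tag{6}$$
with equality for $s<L$. If $\theta$ is the angle between $\mathbf R$ and $\mathbf Y$, then
$$(3+\alpha)\hat{\mathbf Y}\cdot\mathsf D\hat{\mathbf Y}-T=\tfrac12\alpha(3+\alpha)r^\alpha\sin^2\theta+\alpha\sigma^2\ge0.\tag{7}$$
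Hence $\bar Q(s)=Q(s)/s^{3+\alpha}$ is non-increasing. It follows that $Q(1)>0$, and for the moment we normalise so that $Q(1)=1$.

Next we show that fast pairs are rare. For $s\ge1$ and large even $p$, take $\phi=v^pN^{1-p}$ with $N^2=s^2+|\mathbf Y|^2+v^2$. The drift term of $\mathcal L\phi$ is at most $-\phi$. The diffusion term is $\lesssim Tv^{p-2}N^{1-p}$, and $T\lesssim N^\alpha$. Separating the cases $v^2>CN^\alpha$ and $v^2\le CN^\alpha$, we find
$$\mathcal L\phi\le-\phi/2+CTN^{1-\alpha-p\beta/2}.$$
Monotonicity of $\bar Q$ then gives $\int\phi\,d\rho_L\lesssim Q(s)s^{1-\alpha-p\beta/2}$.

Fix $\lambda\in(\alpha/2,1)$. By Markov's inequality, the set where $N\lesssim s$ and $v\gtrsim s^\lambda$ has mass $\lesssim Q(s)s^{-p(\lambda-\alpha/2)}$. Summing over the scales $s,2s,4s,\dots$ with $p$ large, we obtain for every $n$
$$\int_{E_s}N^n\,d\rho_L\le C_nQ(s)s^{-n},\qquad E_s=\{v>(s+|\mathbf Y|)^\lambda\}.\tag{8}$$

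For large $s$, in the shell $s<|\mathbf Y|<2s$ outside $E_s$, we have $\sin\theta\lesssim s^{\lambda-1}$, so that (7) is $\lesssim s^{-c}T$. For $2s<L$, equations (6) and (8) therefore give
$$\bar Q(s)-\bar Q(2s)=\int_{s<|\mathbf Y|<2s}\frac{(3+\alpha)\hat{\mathbf Y}\cdot\mathsf D\hat{\mathbf Y}-T}{|\mathbf Y|^{3+\alpha}}\,d\rho_L\lesssim s^{-c}\bar Q(s).\tag{9}$$
Also $\bar Q(2s)\ge2^{-3-\alpha}\bar Q(s)$. Iterating, we see that $\bar Q$ is bounded below on $[1,L/2]$, uniformly in $L$.

The bound on $Q$ allows us to extract a subsequence along which $\rho_L$ converges on $r>0$ and $\bar Q$ converges. The limiting $\bar Q$ tends to a positive constant at infinity. We rescale to make this constant $4\pi$, its value for unit concentration.

We now resolve the length $\ell(s)=(s^\alpha+\sigma^2)^{1/2}\sim s^{\alpha/2}$, which is a mean free path at separation $s$. Near $|\mathbf Y|=s$ and outside $E_s$, the weight in (6) is $s^\alpha[1+o(1)]$. Thus, for continuous $\psi$ of compact support,
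$$\frac1{4\pi s^2\ell}\int\psi\Big(\frac{|\mathbf Y|-s}{\ell}\Big)d\rho\to\int\psi\qquad(s\to\infty).\tag{10}$$

To bound the velocities in this window, take $\phi=\chi v^p$, where $\chi=\exp(-\sqrt{1+H^2})$ and $H=(|\mathbf Y|^2-s^2)/2s\ell$. On the shell $s/2\le|\mathbf Y|\le2s$ outside $E_s$, we have $T\asymp\ell^2$ and $|\nabla^j\chi|\lesssim\chi/\ell^j$ for $j=1,2$. There, for large $p$,
$$\mathcal L\phi\le\chi\big[(C-p)v^p+Cp\ell v^{p-1}+Cp^2\ell^2v^{p-2}\big]\le-\phi+C_p\ell^p\chi .$$
By (6), $\chi$ has integral $\lesssim s^2\ell$ over that region. Elsewhere, the integral of the diffusion term is smaller than any power of $1/s$. On $E_s$ this follows from (8). On the remaining set it follows from $\chi\le C_n(s+|\mathbf Y|)^{-n}$ and the bound on $Q$. Consequently
$$\int\chi\,(v/\ell)^p\,d\rho\le C_p\,s^2\ell.\tag{11}$$

To obtain pointwise bounds we use a result of Golse, Imbert, Mouhot and Vasseur [12]. Let $f\ge0$ solve
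$$\partial_tf+\xi\cdot\nabla_Xf=\nabla_\xi\cdot(\mathsf A\nabla_\xi f)+\mathbf B\cdot\nabla_\xi f$$
for $|X|,|\xi|<1$ and $-1<t\le0$, with $\mathsf A$ and $\mathbf B$ bounded and $\mathsf A$ uniformly positive. Then $f$ obeys an interior Hölder estimate. Moreover, its supremum on a fixed small earlier cylinder is at most $C$ times its infimum on a fixed small cylinder ending at $t=0$. The constants depend only on the bounds on $\mathsf A$ and $\mathbf B$.

Measure lengths and velocities in units of $\ell=\ell(r)$. Then $e^{-3t}\rho$ solves such an equation near $(\mathbf R,\mathbf V)$, after a Galilean shift and a rescaling of $(X,\xi,t)$ by $(h^3,h,h^2)$, where $h=c\min(1,r/\ell)/(1+v/\ell)$. Bounding the infimum by an average gives
$$\rho(\mathbf R,\mathbf V)\lesssim h^{-12}\ell^{-6}\,\rho\{|\mathbf R'-\mathbf R|\le h\ell,\ |\mathbf V'-\mathbf V|\le h\ell\}.\tag{12}$$

For any $r>0$, the mass on the right is $\lesssim r^{-\alpha}Q(C(1+r+v))$. For large $r$, isotropy bounds it by $C(\ell/r)^2$ times the mass of the union of all rotations of the set. We estimate that mass by (10) and (11) with $s=|\mathbf Y|$ if $v\le r/2$, and by (8) otherwise. This gives, for every $n$,
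$$\rho\lesssim(r+r^{-1}+v)^C\quad(r>0),\qquad \rho\le C_n\ell^{-3}(1+v/\ell)^{-n}\quad(r\text{ large}).\tag{13}$$

By (13) and the Hölder estimate, the functions $\ell^3\rho(s\mathbf e_1+\ell X,\ell\xi)$ are locally precompact as $s\to\infty$. Any limit $f$ solves (4) with the constant matrix $\mathsf D=\operatorname{diag}(1,\kappa,\kappa)$, and $\sup_Xf$ decays rapidly in $\xi$.

The corresponding Gaussian semigroup $\mathcal P_t$ preserves Schwartz functions, so $\int f\phi=\int f\,\mathcal P_t\phi$. The variance of $X$ given $\xi$ grows linearly with time. Hence $\int|\mathcal P_t\nabla_X\phi|\,dX=O(t^{-1/2})$, uniformly in $\xi$, and $f$ is independent of $X$. It is therefore a multiple of the Ornstein–Uhlenbeck equilibrium. By (10) and dominated convergence, the multiple is one.

Let $w=-\hat{\mathbf R}\cdot\mathbf V$ be the speed of approach and $\mathbf V_\perp$ the transverse velocity. We have shown that, as $r\to\infty$ with $v/r^{\alpha/2}$ bounded,
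$$r^{3\alpha/2}\rho=\frac{1}{(2\pi)^{3/2}\kappa}\exp\Big(-\frac{w^2+V_\perp^2/\kappa}{2r^\alpha}\Big)+o(1).\tag{14}$$

*Relative velocities of approaching particles.* We now continue (14) to large $w$. Put $z=w/r$ and $y=V_\perp^2/r^\alpha$. The continuation is built from the system
$$\dot z=b\equiv z(2q+z-1),\qquad \dot q=q(1-q-\alpha z),\qquad \dot m=2m(1-m)+2\kappa z(q-m).\tag{15}$$
The fixed point $(z,q,m)=(0,1,1)$ has eigenvalues $1,-1,-2$. We follow its smooth unstable manifold into $z>0$, where $q=1-\alpha z/2+\dots$.

This curve stays in the region $\max(0,1-z)<q<1$. Indeed, $q=0$ is invariant, $\dot q<0$ at $q=1$, and $\dot q+\dot z=\beta qz>0$ on $q+z=1$. Thus $b>0$, and $q$ and $m$ are functions of $z$. Direct differentiation shows that
$$g_0=zq(q+z-1)/\beta\quad\text{satisfies}\quad g_0'=zq,\qquad \beta zg_0=g_0'^2+z(z-1)g_0'.\tag{16}$$
The last equation is the Hamilton–Jacobi equation of [5]. Because $g_0$ increases, $b$ cannot tend to zero at finite $z$. So the curve covers all $z\ge0$, and $b\asymp z(1+z)$.

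At large $z$ we have $zq'/q=-\alpha+O(1/z)$. The function $m$ stays in $(0,1]$, and its ratio to $q$ obeys
$$b(m/q)'=(m/q)(1+q-2m)+2z(\kappa-m/q).$$
Hence $m\asymp q\asymp(1+z)^{-\alpha}$.

Define $g_1$, $g_2$ and $P$ by
$$(\beta-j\alpha)zg_j-bg_j'=F_j,\qquad bP'/P=3-g_0''-\tfrac32\alpha z-2m.\tag{17}$$
Here $F_1=g_0'^2$, $F_2=g_1'^2+2g_0'g_1'$, $g_j(0)=0$ and $P(0)=(2\pi)^{-3/2}/\kappa$. The right-hand side of the equation for $P$ vanishes at $z=0$, so $P$ is smooth.

With $J=\exp\int_0^z z\,dz/b$, we have $g_j=-J^{\beta-j\alpha}\int_0^zF_jJ^{j\alpha-\beta}dz/b$. At infinity $J$ is proportional to $z$ up to a relative error $O(1/z)$, and the integrand is $O(z^{-2})$. The following limits therefore exist, and are approached at rate $O(1/z)$:
$$a_j=\lim_{z\to\infty}z^{j\alpha-\beta}g_j(z)\quad(j=0,1,2),\qquad A=\lim_{z\to\infty}z^{3\alpha/2}P(z).\tag{18}$$
They satisfy $a_0>0$, $a_1<0$ and $A>0$. Differentiating (15)–(17) gives, for $i\le2$,
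$$|g_j^{(i)}|\lesssim z^{2-i}(1+z)^{-(j+1)\alpha},\qquad |m^{(i)}|/m+|P^{(i)}|/P\lesssim(1+z)^{-i}.$$

Our approximation to $\rho$ is
$$\Phi=r^{-3\alpha/2}P(z)\,e^{-\Sigma-x/2},\qquad \Sigma=\sum_{j=0}^2\sigma^{2j}r^{\beta-j\alpha}g_j(z),\qquad x=my/\kappa.\tag{19}$$
Write $S=r^\beta g_0$ for the leading term of $\Sigma$. We shall bound $\rho-\Phi$ on
$$\Omega=\{r\ge r_0,\ w>0,\ S\ge S_*\},$$
where $S_*$ is a large constant and $r_0\to\infty$.

On isotropic functions, with $\Lambda=r^2V_\perp^2$,
$$\mathcal G=w\partial_r+(w+\Lambda/r^3)\partial_w+(r^\alpha+\sigma^2)\partial_w^2+2\Lambda\partial_\Lambda+4r^2(\kappa r^\alpha+\sigma^2)\partial_\Lambda\Lambda\partial_\Lambda .$$
Equations (16) and (17) say that $w(\Sigma_r+\Sigma_w)=(r^\alpha+\sigma^2)\Sigma_w^2$ holds through order $\sigma^4$. The remainder is $O(w^2(r+w)^{-4\alpha})$, because
$$|\partial_w^i(r^{\beta-j\alpha}g_j)|\lesssim w^{2-i}(r+w)^{-(j+1)\alpha}.$$

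Set $\Delta=4\partial_yy\partial_y$, $\mathcal D=zr\partial_r-b\partial_z$ and $\omega=(r+w)^{-\alpha}+(r+w)^{-\beta}$. In the variables $(r,z,y)$ we find
$$(\mathcal G+3)\big(r^{-3\alpha/2}e^{-\Sigma}f\big)=r^{-3\alpha/2}e^{-\Sigma}(\mathcal H_0+\mathcal H_1)f,$$
$$\mathcal H_0=\mathcal D+\kappa\Delta+2(1-\kappa z)y\partial_y+3-g_0''-\tfrac32\alpha z-g_0'y,\tag{20}$$
$$\mathcal H_1=r^{-\beta}\big[y\partial_z+O(1)\partial_z^2\big]+\sigma^2r^{-\alpha}\Delta+O(\omega)z\partial_z+O\big(\omega(1+zx)+r^{2-4\alpha}z\big).\tag{21}$$
The last term in (20) is centrifugal, and it is negative: transverse motion only hinders the approach. This is why the one-dimensional action survives in three dimensions.

For any $\Theta(r,z)$ and $p(x)$, the equations for $m$ and $P$ give
$$\mathcal H_0(P\Theta p)=P\big[p\,\mathcal D\Theta+\Theta m\,\mathcal Op-\Theta\kappa z(q/m)\,x(p+2p')\big],\tag{22}$$
where $\mathcal Op=4xp''+(4+2x)p'+2p$. For $p_0=e^{-x/2}$ this yields $\mathcal H_0(Pp_0)=0$. Thus $\Phi$ solves the leading equation exactly.

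To control the error we construct a supersolution. The function $p_1=(2k+x)^{-k}$ satisfies
$$p_1+2p_1'=\frac{xp_1}{2k+x},\qquad \mathcal Op_1\le(3-2k)p_1+C_kp_0 .$$
The inequality holds because $\mathcal Op_1/p_1\to2-2k$ as $x\to\infty$. Also, by (16), $\mathcal DS=-(g_0'^2/g_0)S$, and $g_0'^2/g_0\asymp m$.

Fix $0<\nu<\min(\alpha,\beta,4\alpha-2)$, put $\delta=r_0^{-\nu}$, and define
$$B=(1+z)^\delta P\big[p_0+S^{-1/4}(p_1-C_*p_0)\big].$$
Choose $k$ large, then $C_*$, then $S_*$. On $\Omega$ the bracket is then at least $\frac12(p_0+S^{-1/4}p_1)$, and (22) gives
$$\mathcal H_0B\le-c(1+z)^\delta P\,\mathcal N,\qquad \mathcal N=S^{-1/4}p_1\Big(m+\frac{zx^2}{1+x}\Big)+\delta z\big(p_0+S^{-1/4}p_1\big).\tag{23}$$

It remains to compare $\mathcal H_1$ with $\mathcal N$. We use
$$r^{-\beta}\asymp z^2m/S,\qquad r^{-\beta}\lesssim\omega m(1+z)^2,\qquad r^{-\alpha}m\lesssim\omega .$$
Apply (21) to the two terms of $B$, and divide by $(1+z)^\delta P$. The results are bounded by constants times
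$$\big[\omega(1+z)(1+x)^2+r^{2-4\alpha}z\big]p_0\quad\text{and}\quad\Big[\frac{m+zx}S+\omega(1+zx)+r^{2-4\alpha}z\Big]S^{-1/4}p_1.\tag{24}$$
The first expression also bounds $|\mathcal H_1(Pp_0)|/P$.

Now distinguish three cases: $z\le1$; $z>1$ with $x>1$; and $z>1$ with $x\le1$. Use $(1+x)^2p_0\lesssim p_1$, together with $1/S\lesssim\omega$ for $z>1$. The two expressions in (24) are then bounded by constants times
$$\Big(\omega S^{1/4}+\frac{\omega+r^{2-4\alpha}}\delta\Big)\mathcal N\quad\text{and}\quad\Big(\frac1{S_*}+\frac{\omega+r^{2-4\alpha}}\delta\Big)\mathcal N .$$
Since $S\lesssim(r+w)^\beta$ and $\alpha>1/2$, every coefficient except $1/S_*$ tends to zero uniformly as $r_0\to\infty$.

Put $\mathcal B=r^{-3\alpha/2}e^{-\Sigma}B$. For $S_*$ large enough we have shown that
$$(\mathcal G+3)\mathcal B<0,\qquad |(\mathcal G+3)\Phi|\le o(1)\,|(\mathcal G+3)\mathcal B|\quad\text{on }\Omega .$$
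On the boundary $S=S_*$ we have $z\to0$, and $\Phi$ reduces to the Gaussian (14). Together with the decay in (13), this gives $|\rho-\Phi|\le o(1)\mathcal B$ there, uniformly in $y$.

Because $\Omega$ is unbounded, we need one more supersolution. Take $4<j<3+2/\alpha$ and $\Psi=rw^{-j}+Cw^{1-j}$. On $\Omega$ we have $w^2/r^\alpha\ge2S_*$, so for $i>0$
$$(\mathcal G+3)w^{-i}\le[3-i+O(1/S_*)]\,w^{-i}.$$
Hence $(\mathcal G+3)\Psi\le0$ when $C$ and $S_*$ are large. Furthermore, $(\rho+\Phi)/\Psi\to0$ at infinity in $\Omega$. This follows from (13), (19) and $1-j\alpha/2>-3\alpha/2$.

So, for some $\varepsilon\to0$ as $r_0\to\infty$ and every $\varepsilon'>0$, the functions
$$f=\pm(\rho-\Phi)-\varepsilon\mathcal B-\varepsilon'\Psi$$
satisfy $(\mathcal G+3)f\ge0$. They are non-positive on $S=S_*$ and outside a bounded set.

Along the diffusion generated by $\mathcal G$, we have $\dot r=w\ge1$ in $\Omega$. This diffusion therefore never crosses $r=r_0$, and it leaves any bounded part of $\Omega$ in a bounded time. Until then $e^{3t}f$ is a submartingale, so $f\le0$. Letting $\varepsilon'\to0$ proves
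$$|\rho-\Phi|\le o(1)\,(1+z)^\delta\,r^{-3\alpha/2}P(z)\,e^{-\Sigma}\quad\text{on }\Omega,\qquad r_0\to\infty.\tag{25}$$

*Relative velocities at contact.* The last part of the approach is almost ballistic. Let $(\mathbf R_0,\mathbf V_0)$ lie in the range stated after (5), and now write $v=|\mathbf V_0|$. Start the diffusion generated by $\mathcal G$ at this point. Then $\mathbf Y_t=\mathbf Y_0+\mathbf M_t$, where $\mathbf M$ is a martingale with covariance rate $2\mathsf D$, and
$$\mathbf R_t=\mathbf R_0-(e^t-1)\mathbf V_0-\int_0^te^{t-s}\mathbf M_s\,ds .$$

Choose $r_1=v^\mu$ with $0<\mu<(2\alpha-1)/(1+\alpha)$. If $\alpha>1$, require also $\mu>\beta/2$. This is possible because $\alpha^2+3\alpha>4$. The quantity
$$\iota^2=r_1^{1+\alpha}v^{1-2\alpha}$$
then tends to zero, as do $v^{1-\alpha}|\mathbf R_0|$ and $v^\beta|\mathbf R_0|^2/r_1^2$.

Let $\tau$ be the smaller of $t_1=r_1/v$ and the first time at which $|\mathbf M|=v/10$. Since $\mathbf R_0\cdot\mathbf V_0\le0$, we have $vt/2\le r\le3r_1$ for $t\le\tau$. The path thus stays in a compact subset of $r>0$, and (4) gives
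$$\rho(\mathbf R_0,\mathbf V_0)=\big\langle e^{3\tau}\rho(\mathbf R_\tau,\mathbf V_\tau)\big\rangle.\tag{26}$$

For $t<t_1$, the exponential martingale inequality gives $\mathrm{Prob}(\tau\le t)\le6\exp(-cv^2/r_1^\alpha t)$. Combine this with the first bound in (13) and sum over dyadic values of $t$. The event $\tau<t_1$ then contributes at most
$$v^C\exp\big[-cv^\beta(v/r_1)^{1+\alpha}\big]$$
to (26), which is negligible compared with (5).

On the event $\tau=t_1$ we have $r\asymp r_1$ and $w\asymp v$. Put $M_*=\sup_{t\le\tau}|\mathbf M_t|$. The angle between $\mathbf R_\tau$ and $-\mathbf V_0$ is $\lesssim|\mathbf R_0|/r_1+M_*/v$. Since $w-r=-\hat{\mathbf R}\cdot\mathbf Y$ and $\mathbf V_\perp=\mathbf Y_\perp$, it follows that
$$|w-r-v|\lesssim|\mathbf R_0|+M_*+v|\mathbf R_0|^2/r_1^2,\qquad V_\perp\lesssim M_*+v|\mathbf R_0|/r_1 .$$

Let $\Sigma_0=\sum_ja_j\sigma^{2j}v^{\beta-j\alpha}$ be the exponent in (5). Integrating $w(S_r+S_w)=r^\alpha S_w^2$ along the line $w=v+r$ gives $S(r,v+r)=a_0v^\beta+O(\iota^2)$. By (18), the other two terms of $\Sigma$ differ from their contact values by $O(r_1v^{1-2\alpha})$. Using also $\Sigma_w=O(v^{1-\alpha})$ and $x\asymp V_\perp^2/v^\alpha$, we obtain
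$$|\Sigma-\Sigma_0|+x\lesssim o(1)+v^{1-\alpha}M_*.\tag{27}$$

The martingale inequality also gives $\mathrm{Prob}(v^{1-\alpha}M_*>u)\le6e^{-cu^2/\iota^2}$. So the right-hand side of (27) tends to zero in probability, and its exponential moments of every order stay bounded.

Finally, apply (25) with $r_0=r_1/2$. At the endpoint $z\asymp v/r_1\to\infty$. Hence $(1+z)^\delta\to1$ and $r^{-3\alpha/2}P(z)\sim Aw^{-3\alpha/2}$. The ratio of $\rho(\mathbf R_\tau,\mathbf V_\tau)$ to $Av^{-3\alpha/2}e^{-\Sigma_0}$ therefore tends to one in probability, and is uniformly integrable on $\tau=t_1$. As $e^{3\tau}\to1$, equation (26) gives (5). This completes the proof.

*Conclusions.* Let a particle move among partners of number density $n_0$, with contact distance $a$. Counting inward crossings of the contact sphere gives a rate $4\pi^2n_0a^2v_*\,v^3\rho\,dv$ for collisions whose speed, in units of $v_*$, lies between $v$ and $v+dv$. For the two calibrations, equation (5) gives, as $v\to\infty$,
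$$\frac{d\mathcal R}{dv}\sim4\pi^2A\,n_0a^2v_*\times\begin{cases}v\,\exp(-a_0v^{2/3}),&\alpha=4/3,\\[2pt] v^2\exp\big(-a_0v^{4/3}+|a_1|\sigma^2v^{2/3}-a_2\sigma^4\big),&\alpha=2/3.\end{cases}\tag{28}$$
The first line holds at any fixed $a$. The second holds for small particles, with $a$ at most $1/v$ in units of $v_*/\gamma_1$.

Equation (28) supplements the velocity scale $v_*\propto\sqrt{\mathcal E/\gamma_1}$ of [2] with the absolute rate of fast collisions. It establishes the $4/3$ law of [5] in three dimensions, and extends it to unequal particles. For $\alpha=2/3$, a difference in damping rates multiplies the tail by an explicit, unbounded factor. For $\alpha=4/3$, the tail is independent of $\gamma_2/\gamma_1$, amplitude included. In neither case is the distribution Gaussian when $\gamma_2\gg\gamma_1$.

The constants follow from the ordinary differential equations (15)–(18). We have not evaluated them numerically, but $a_0\approx0.870$ is reported in [5] for $\alpha=2/3$. Our results concern the model (2), which omits the finite correlation time and the intermittency of real turbulence. They do not fix the numerical coefficient of the variance.
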